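\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\heading}[1]{\par\medskip\refstepcounter{equation}%
  \noindent\theequation.\ \textbf{#1.}\ }
\newcommand{\CX}{\mathcal{C}_{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\vi}{v_{\mathrm{init}}}
\newcommand{\vf}{v_{\mathrm{fin}}}
\newcommand{\opX}{\langle\!\langle X\rangle\!\rangle}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Higher homotopy operations as obstruction cocycles}
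\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blanc, Johnson, and Turner
matching a higher homotopy operation with the last Dwyer-Kan-Smith
obstruction: the values of the operation are precisely the cocycles
which represent the obstruction classes.
\end{abstract}
\maketitle

\section*{Introduction}

A Toda bracket \cite{Toda} measures the failure of two null-homotopies
to fit together, and Spanier showed in \cite{Sp} that operations of any
order can be treated as extension problems. Blanc and Markl \cite{BM}
attached such an operation to a homotopy-commutative diagram indexed by a
lattice: its values are the spheres which remain to be filled in the top
cells of the $W$-construction of \cite{BV}. Dwyer, Kan, and Smith
\cite{DKS1,DKS2} had studied the rectification of diagrams by lifting
through the Postnikov towers of the mapping spaces, and their obstructions
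are cohomology classes.

In \cite{BJT}, Blanc, Johnson, and Turner set up a pointed correspondence
between the two. They construct a model category of cubically enriched
categories, map a cofibration sequence in it to a Postnikov fibration
sequence, desuspend, and apply the lifting criterion of \cite{DKS2}.
There are several related results. Ordinary Toda brackets are encoded by
a cocycle in \cite{BD}, and Baues and Blanc \cite{BB} identify classes of
this kind with the first Dwyer-Kan-Smith obstruction. Blanc and Meadows
\cite[Theorem C]{BMe} use spectral Andr\'e-Quillen cohomology to represent
the lifting obstruction for the boundary of a cubical diagram by a sphere
in a mapping space.

Our aim is to prove the theorem of \cite{BJT} directly. If the $k$-invariant
is written as an obstruction cocycle, following Eilenberg and Mac~Lane
\cite{EM}, then a value of the operation \emph{is} a cocycle representing
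the obstruction. It only remains to realize the coboundaries, and this is
done by Eilenberg's difference construction \cite{E}. No cofibration
sequence, suspension theorem, or lifting criterion is needed.

Let $\Gamma$ be a pointed lattice of length $n+1$, and let $X$ be a pointed
homotopy-commutative $\Gamma$-diagram in a cubically enriched pointed model
category, as in \S\ref{sdata}. Write $\opX$ for its $n$-th order operation,
and $K$ for the set of final obstruction classes of its defining systems
(Definitions \ref{dop} and \ref{dobs}).

\begin{thma}
There is a natural homomorphism
$$
q:\Big[\bigvee_{J}\Sigma^{n-1}X\vi,\ X\vf\Big]\longrightarrow
H^{n}(\Gamma;\pi_{n-1}\CX)
$$
taking the value of each defining system to its obstruction class, and
$\opX=q^{-1}(K)$. Thus $\Phi(\alpha):=q^{-1}(\alpha)$ is a natural
bijection $K\to\opX/\Ker q$, and $\Phi(\alpha)=0$ if and only if $\alpha=0$.
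\end{thma}

\begin{remark}
This is the correspondence of \cite[Theorems A and 4.14]{BJT}, each value
being taken together with its indeterminacy, as in \cite[Remark 0.1]{BJT}.
We also obtain a pointed bijection with the individual values, by taking
the obstruction in relative cohomology (Theorem \ref{tmain}(a)). A class in
$H^{n}(\Gamma;\pi_{n-1}\CX)$ itself need not determine a single value,
although \cite[Lemma 4.13 and Corollary 4.15]{BJT} are worded in that way;
see Example \ref{eind}.
\end{remark}

\heading{Notation}
Fix $n\geq 2$. When $n=2$ the fundamental groups serving as coefficients
are assumed abelian, so that the cohomology group is defined. The standard
cube is $I^{m}$, with face operators $\partial_{i}^{\varepsilon}$; its
\emph{origin} is the vertex $(0,\dotsc,0)$. Cochains are cellular, and
$\Pi Z$ is the fundamental groupoid of a cubical set $Z$ on its vertices.
Numbered references to \cite{BJT} are to the arXiv version.

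\heading{Organization}
Section \ref{cobs} recalls the classical facts that we use. Sections
\ref{clat} and \ref{ccoh} describe the operation and the obstruction,
respectively. Theorem A is proved in Section \ref{cmain}.

\section{Obstruction cochains}\label{cobs}

Let $Z$ be a Kan cubical set, and let $\pi$ be the local system
$\pi_{n-1}(Z,-)$.

\begin{defn}
The \emph{obstruction cochain} $o(\varphi)\in C^{n}(I^{m};\varphi^{*}\pi)$
of a map $\varphi:\sk_{n-1}I^{m}\to Z$ assigns to each $n$-face the class
of $\varphi$ on its boundary. If $\psi$ is another such map, equal to
$\varphi$ on $\sk_{n-2}I^{m}$, the \emph{difference cochain}
$\Delta(\varphi,\psi)\in C^{n-1}(I^{m};\varphi^{*}\pi)$ assigns to each
$(n-1)$-face the class of the sphere formed by its two images. Both are
natural in $I^{m}$ and in $Z$.
\end{defn}

\begin{fact}[{\cite{E}, \cite[\S\S 32--33]{St}}]\label{fclass}
With the appropriate sign convention for $\Delta$:
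\begin{enumerate}
\item[(a)] $o(\varphi)$ is a cocycle, and it vanishes on an $n$-face if and
only if $\varphi$ extends over that face.
\item[(b)] $o(\psi)-o(\varphi)=\delta\Delta(\varphi,\psi)$.
\item[(c)] If $\varphi$ is an $(n-1)$-cube of $Z$, every element of $\pi$
at its origin equals $\Delta(\varphi,\psi)$ for some $(n-1)$-cube $\psi$
with the same boundary.
\end{enumerate}
\end{fact}

These facts pass from spaces to Kan cubical sets because geometric
realization is a Quillen equivalence \cite{Ci,Ja}: given $Y'\subseteq Y$
and a map $Y'\to Z$, any continuous extension $|Y|\to|Z|$ is homotopic
rel $|Y'|$ to a cubical one.

\section{Lattices and defining systems}\label{clat}

We recall the setting of \cite[\S 3]{BJT}, describing the $W$-construction
by generators and relations.

\begin{defn}
A \emph{lattice} $\Gamma$ is a finite non-unital category with no
endomorphisms, having objects $\vi$ and $\vf$, exactly one arrow
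$\vi\to\vf$, and arrows $\vi\to v\to\vf$ for every other object $v$. In a
\emph{pointed} lattice certain arrows, including $\vi\to\vf$, are
\emph{zero}, and any composite with a zero arrow is zero.

A composable sequence $f=(f_{0},\dotsc,f_{j})$ has \emph{dimension} $j$
and composite $\bar f=f_{0}\dotsm f_{j}$. It is \emph{null} if $\bar f=0$
but no $f_{i}$ is zero, and \emph{reduced} if moreover every
$f_{i-1}f_{i}$ is zero. Let $N_{j}$ be the set of null sequences of
dimension $j$. We assume that $\Gamma$ has \emph{length} $n+1$, meaning
that the largest dimension of a sequence is $n$. Sequences of dimension $n$
cannot be prolonged, so they run from $\vi$ to $\vf$.
\end{defn}

\heading{The diagram}\label{sdata}
Let $\M$ be a cubically enriched pointed model category. As in
\cite[\S 3.17]{BJT}, we are given a pointed diagram
$\Gamma\to\operatorname{ho}\M$, with representatives $Xg$ for the non-zero
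arrows such that
\begin{equation}\label{estrict}
Xg\cdot Xg'=X(gg')\qquad\text{whenever }gg'\neq0.
\end{equation}
If $\Gamma(u,v)\neq\emptyset$, let $\CX(u,v)$ consist of the components of
the mapping complex $\M(Xu,Xv)$ which contain $0$ or some $Xg$. As in
\cite[\S 4]{BJT}, these are taken to be Kan complexes.

More generally, a \emph{cubical category} $D$ will consist of pointed cubical
sets $D(u,v)$ for the same pairs $(u,v)$, associative compositions
$D(v,w)\otimes D(u,v)\to D(u,w)$ for which the base points $0$ are absorbing,
and chosen vertices $Xg$ satisfying \eqref{estrict}. \emph{Functors} are the
identity on objects and preserve all this structure.

\begin{defn}\label{dW}
The cubical category $W$ has a generating $j$-cube $[f]$ for each sequence
$f$ of dimension $j$. The relations are
\begin{equation}\label{efaces}
\begin{aligned}
\partial_{i}^{0}[f]&=[f_{0},\dotsc,f_{i-1}f_{i},\dotsc,f_{j}],\\
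\partial_{i}^{1}[f]&=[f_{0},\dotsc,f_{i-1}]\cdot[f_{i},\dotsc,f_{j}]
\qquad(1\leq i\leq j),
\end{aligned}
\end{equation}
together with the following: $[f]=0$ if some $f_{i}$ is zero, and $[f]$ is
the constant cube at $X\bar f$ if $\bar f\neq0$. This is how we understand
the pointed relative construction $W(\Gamma,\Gamma')$ of \cite{BJT}.
Using only the sequences of dimension $\leq j$ gives $W^{j}$; thus $W=W^{n}$.
\end{defn}

\begin{remark}\label{rfree}
The faces listed in \eqref{efaces} satisfy the cubical identities, by
associativity. If $f$ is not null, they are the faces of the constant cube
prescribed for $[f]$. Hence extending a functor $x:W^{j-1}\to D$ to $W^{j}$
amounts to choosing, independently for each $f\in N_{j}$, a filler for the
map $\partial x[f]$ on $\partial I^{j}$ given by \eqref{efaces}. This map
sends the origin to $x[\bar f]=0$.
\end{remark}

\begin{defn}\label{dop}
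Put $G:=\pi_{n-1}(\CX(\vi,\vf),0)=[\Sigma^{n-1}X\vi,X\vf]$. A functor
$x:W^{n-1}\to\CX$ is called \emph{allowable}, and its \emph{value}
$F(x)\in G^{N_{n}}$ is the family of homotopy classes of the spheres
$\partial x[f]$, for $f\in N_{n}$.

Fix a subset $J\subseteq N_{n}$, and regard
$G^{J}=[\bigvee_{J}\Sigma^{n-1}X\vi,X\vf]$ as the subgroup of families
supported on $J$. Define $\hW$ like $W$, omitting the generators indexed by
$J$. A \emph{defining system} is an allowable $x$ which extends to $\hW$;
equivalently, $F(x)\in G^{J}$. The \emph{$n$-th order operation}
$\opX\subseteq G^{J}$ is the set of values of all defining systems.
\end{defn}

In \cite{BJT}, $J$ is the set of reduced sequences in $N_{n}$, and the
defining systems are the maps occurring in the squares \cite[(4.7)]{BJT}
for which the theorem is stated. Our proof works for any $J$. For $J=N_{n}$
every allowable functor is a defining system.

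\section{Cohomology of cubical categories}\label{ccoh}

The obstruction is defined by means of a $k$-invariant of $\CX$ (see
\cite{DKS1} and \cite[\S\S 2.23, 4.4]{BJT}). We write down the cocycle
model for it, and check that this model has the required properties.

\begin{defn}\label{dmodels}
For each pair $(u,v)$, with $\pi=\pi_{n-1}(\CX(u,v),-)$, define four cubical
sets by listing their $m$-cubes:
$$
\begin{array}{ll}
P(u,v): & \text{maps }\varphi:\sk_{n-1}I^{m}\to\CX(u,v);\\[2pt]
B(u,v): & \text{maps of groupoids }\beta:\Pi I^{m}\to\Pi P(u,v);\\[2pt]
E(u,v): & \text{pairs }(\beta,z)\text{ with }z\in Z^{n}(I^{m};\beta^{*}\pi);\\[2pt]
L(u,v): & \text{pairs }(\beta,c)\text{ with }c\in C^{n-1}(I^{m};\beta^{*}\pi).
\end{array}
$$
Here $\pi$ is a local system on $P$, since $\Pi P=\Pi\CX$ for $n\geq3$, while
for $n=2$ loops act trivially on $\pi$.

Composition in $\CX$ induces compositions in $P$ and $B$. In $L$, and
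likewise in $E$, set
$(\beta,c)\cdot(\beta',c')=(\beta\cdot\beta',\,c\cdot c')$, where
\begin{equation}\label{eleib}
(c\cdot c')(\sigma\times\tau)=
\begin{cases}
c(\sigma)\cdot\beta'(\tau)&\text{if $\tau$ is a vertex,}\\
\beta(\sigma)\cdot c'(\tau)&\text{if $\sigma$ is a vertex,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This is associative and $0$ is absorbing, so we have four cubical categories
with the same vertices as $\CX$. The cochain $c\cdot c'$ is the sum of the
pull-backs of $c$ and $c'$ along the two projections, each followed by a map
of local systems. Hence the coboundary is a functor $\delta:L\to E$.
\end{defn}

\heading{The $k$-invariant}
Define $k:P\to E$ by $k(\varphi)=(\Pi\varphi,o(\varphi))$, where
$\Pi\varphi$ is induced by the cube $\varphi:I^{m}\to P(u,v)$. This is a
functor. Indeed, if both factors of an $n$-face $\sigma\times\tau$ have
positive dimension, then both have dimension $<n$, so $\varphi\cdot\psi$
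extends over the face and $o(\varphi\cdot\psi)$ vanishes there. The other two
cases of \eqref{eleib} are the naturality of $o$.

To recognize $k$, we work in one mapping complex at a time. The coskeleton
$P$ is the Postnikov section $P_{n-2}\CX$, so the first relative homotopy
group of $\CX\to P$ is $\pi_{n}(P,\CX)=\pi$. Lifts to $E$ of a map $Y\to B$
are $n$-cocycles on $Y$, so $E\to B$ is a fibration with fibers $K(\pi,n)$.
For its zero section the only relative homotopy group is therefore
$\pi_{n}(E,B)=\pi$. Now $k$ carries $\CX$ into the zero section, and labels
each $n$-cube $\partial I^{n}\to\CX$ of $P$ by its own homotopy class. Thus it
induces the identity $\pi_{n}(P,\CX)\to\pi_{n}(E,B)$. It follows that the
homotopy pull-back of $P\to E\leftarrow B$ is $P_{n-1}\CX$, which is the
defining property of the $k$-invariant $k_{n-2}$.

\heading{The cohomology group}
Given a twisting functor $p:W\to B$, the group $H^{n}(\Gamma;\pi)$ consists
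of the homotopy classes over $B$ of lifts of $p$ to $E$, fibrations and weak
equivalences being defined on mapping complexes. By Remark \ref{rfree}, $W$
lifts against acyclic fibrations, so we may use any path object for $E$.

The map $L\to B$ is an acyclic fibration, since cochains extend from
$\partial I^{m}$ to $I^{m}$. The map $\delta:L\to E$ is a fibration, since a
cube has no cohomology relative to a horn. Thus
$$
E\times_{B}L\longrightarrow E\times_{B}E,\qquad(z,c)\mapsto(z,z+\delta c)
$$
is a path object, and
\begin{equation}\label{ecoh}
H^{n}(\Gamma;\pi)=\{\text{lifts of $p$ to $E$}\}\,/\,
\delta\{\text{lifts of $p$ to $L$}\}.
\end{equation}
The relative group $H^{n}(W,\hW;\pi)$ is obtained by using only lifts which
are zero on $\hW$.

\begin{defn}\label{dobs}
The categories $P$ and $\CX$ have the same cubes in dimensions $<n$, and every
map $\partial I^{n}\to P(u,v)$ has a unique filler. By Remark \ref{rfree},
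allowable functors $x$ therefore correspond bijectively to functors
$\tilde x:W\to P$. The \emph{final Dwyer-Kan-Smith obstruction} of $x$ is
$$
h(x):=[k\tilde x]\in H^{n}(\Gamma;\pi),
$$
with twisting $W\to P\to B$. We write $K$ for the set of classes $h(x)$ of
all defining systems $x$; Lemma \ref{lcoch} shows that they lie in one and
the same group.
\end{defn}

\section{Operations and obstructions}\label{cmain}

Let $A$ be the group of functions $c$ assigning to each $g\in N_{n-1}$,
running from $u$ to $v$, an element $c(g)\in\pi_{n-1}(\CX(u,v),0)$. We set
$c(g)=0$ if $g$ is not null.

\begin{lemma}\label{lcoch}
For any $p$, evaluation on generators identifies the lifts of $p$ to $E$ with
$G^{N_{n}}$, and its lifts to $L$ with $A$. Under these identifications
\begin{equation}\label{edelta}
\begin{split}
(\delta c)(f)=Xf_{0}\cdot c(f_{1},\dotsc,f_{n})
&+\sum_{i=1}^{n}(-1)^{i}c(f_{0},\dotsc,f_{i-1}f_{i},\dotsc,f_{n})\\
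&+(-1)^{n+1}c(f_{0},\dotsc,f_{n-1})\cdot Xf_{n}.
\end{split}
\end{equation}
In particular, $H^{n}(\Gamma;\pi)=G^{N_{n}}/\delta A$, independently of $p$.
\end{lemma}

Formula \eqref{edelta} is the usual coboundary for small categories
(cf.\ \cite{BW}).

\begin{proof}
Apply Remark \ref{rfree}. A cube of $B$ of dimension $<n$ has just one lift
to $E$, and a lift of an $n$-cube is an arbitrary element of $\pi$ at its
origin. The same holds for $L$ with $n-1$ in place of $n$, and a lift to $L$
of the boundary of an $n$-cube extends uniquely to that cube. This gives the
two identifications.

Now evaluate $c$ on the facets \eqref{efaces} of $[f]$, with signs
$\sum_{i}(-1)^{i}(\partial_{i}^{0}-\partial_{i}^{1})$. The facets
$\partial_{i}^{0}$ contain the origin, and give the middle terms. By
\eqref{eleib}, the facets $\partial_{i}^{1}$ with $1<i<n$ give zero, while
$\partial_{1}^{1}$ gives the first term, transported to the origin along the
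edge $p[f_{0},f_{1}\dotsm f_{n}]$. If this term is non-zero then
$f_{1}\dotsm f_{n}=0$, so the edge is constant. The facet $\partial_{n}^{1}$
gives the last term in the same way.
\end{proof}

\begin{lemma}\label{lvary}
Let $x$ be allowable. The values of the allowable functors which agree with
$x$ on $W^{n-2}$ form the coset $F(x)+\delta A$.
\end{lemma}

\begin{proof}
Such a functor $y$ is a choice, for each $g\in N_{n-1}$, of a cube $y[g]$
with the same boundary as $x[g]$. Put $c(g)=\Delta(x[g],y[g])$. By Fact
\ref{fclass}(c), every $c\in A$ occurs.

For $f\in N_{n}$, the spheres $\partial x[f]$ and $\partial y[f]$ agree on
$\sk_{n-2}I^{n}$. They also agree on the facets $\partial_{i}^{1}$ with
$1<i<n$, whose factors have dimension $\leq n-2$. Their difference is
$c(\dotsc,f_{i-1}f_{i},\dotsc)$ on $\partial_{i}^{0}$. By naturality it is
$Xf_{0}\cdot c(f_{1},\dotsc,f_{n})$ on $\partial_{1}^{1}$, and
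$c(f_{0},\dotsc,f_{n-1})\cdot Xf_{n}$ on $\partial_{n}^{1}$. This is the
cochain on $I^{n}$ whose coboundary was computed in Lemma \ref{lcoch}, so
Fact \ref{fclass}(b) gives $F(y)-F(x)=\delta c$.
\end{proof}

Let $q:G^{J}\to G^{N_{n}}/\delta A=H^{n}(\Gamma;\pi)$ be the restriction of
the quotient map. By Lemma \ref{lvary}, $\Ker q$ is exactly the indeterminacy
that comes from changing the last homotopies in a defining system. Theorem A
is contained in the next two statements.

\begin{thm}\label{tmain}
Let $X$ be as in \S\ref{sdata}.
\begin{enumerate}
\item[(a)] There is a natural isomorphism $H^{n}(W,\hW;\pi)\cong G^{J}$ which,
for each defining system $x$, takes the relative class of $k\tilde x$ to
$F(x)$.
\item[(b)] $q(F(x))=h(x)$ for each defining system $x$.
\item[(c)] $\opX=q^{-1}(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $f\in N_{n}$, the $n$-cube $\tilde x[f]$ of $P$ is the sphere
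$\partial x[f]$, and $k$ labels it by its homotopy class. Hence, under Lemma
\ref{lcoch},
$$
k\tilde x=F(x).
$$
This proves (b). It also proves (a): the lifts to $E$ which are zero on $\hW$
form $G^{J}$, and a lift to $L$ which is zero on $\hW$ is zero, because $\hW$
has all the generators of dimension $n-1$.

By (b), $\opX\subseteq q^{-1}(K)$. Conversely, let $z\in G^{J}$ satisfy
$q(z)=h(x)$ for a defining system $x$. Then $z\in F(x)+\delta A$, so $z=F(y)$
for some allowable $y$, by Lemma \ref{lvary}. Since $z\in G^{J}$, this $y$ is
a defining system.
\end{proof}

\begin{cor}
For $\alpha\in K$, the values of the defining systems with obstruction
$\alpha$ form the coset $\Phi(\alpha)=q^{-1}(\alpha)$. The map
$\Phi:K\to\opX/\Ker q$ is a natural bijection, and $\Phi(\alpha)$ is the zero
coset if and only if $\alpha=0$. In particular, $0\in\opX$ if and only if
$0\in K$.
\end{cor}

\begin{proof}
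Everything except naturality restates (b) and (c). A functor between cubical
categories of the form $\CX$ takes defining systems to defining systems, and
the induced maps of homotopy groups commute with $F$ and with \eqref{edelta}.
They therefore commute with $q$ and $\Phi$.
\end{proof}

The following two examples explain the form of the statement.

\begin{example}\label{eind}
Let $\Gamma$ be generated by one composable sequence $(f_{0},\dotsc,f_{n})$,
with all composites zero, and let $J=N_{n}$ consist of this sequence. By
\eqref{edelta}, $\Ker q$ is the sum of the images of composition with $Xf_{0}$
and with $Xf_{n}$. For $n=2$ this is the indeterminacy of the Toda bracket.

In pointed spaces, let $Y=S^{2}\vee S^{n+1}$ and send every object to
$Y\vee Y$. Let each $Xf_{i}$ be the map $t$ which takes the first copy of $Y$
identically to the second, and collapses the second. Since $t^{2}=0$, constant
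cubes form a defining system with value $0$, so $0\in K$. Now project
$\Sigma^{n-1}(Y\vee Y)$ onto a summand $\Sigma^{n-1}S^{2}=S^{n+1}$, include
this in the first copy of $Y$, and apply $t$. The result lies in $\Ker q$, and
is non-zero on homology. By Theorem \ref{tmain}, there is a defining system
$y$ with $h(y)=0$ and $F(y)\neq0$. Thus the passage to cosets is unavoidable.
\end{example}

\begin{example}
In \cite[\S 4.6]{BJT}, extension over the unreduced cubes is treated as
automatic. With Definition \ref{dW} it is a real condition. Let $\Gamma$
consist of an arrow $s:\vi\to u$ followed by a commuting square $gi=g'i'\neq0$
from $u$ to $\vf$, with $is=0$ and $i's=0$. Then $n=2$, and neither of the two
sequences in $N_{2}$ is reduced. Send $s$, $i$, $g$ to the cofibration sequence
$$
S^{2}\xrightarrow{\ 2\ }S^{2}\longrightarrow S^{2}\cup_{2}e^{3}
\longrightarrow S^{3},
$$
and the remaining corner of the square to a point. Here $G=\mathbb{Z}$, and
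$\delta A$ is the diagonal in $\mathbb{Z}^{2}$, since $Xg$ is zero on
$\pi_{3}$. Taking the $3$-cell for $x[i,s]$, and constant homotopies elsewhere,
gives $F(x)=(\pm1,0)\notin\delta A$. So $h(x)\neq0$, and by Lemma \ref{lvary}
no allowable functor extends over both unreduced cubes. The choice $J=N_{n}$
in Theorem \ref{tmain} accounts for such obstructions too.
\end{example}

\begin{remark}
One can also dispense with \eqref{estrict}, and start from arbitrary
representatives $Xg$. In Definition \ref{dW}, impose the last relation only in
dimension $0$. For $j\geq1$, let $N_{j}$ consist of all sequences of dimension
$j$ with no zero term, and base $c(g)$ at the origin of $[g]$. The only change
in Lemma \ref{lcoch} is that the outer terms of \eqref{edelta} are transported
along edges which need not be constant, so the cohomology group may depend on
$p$. The functors $x$ and $y$ in Lemma \ref{lvary} have the same twisting,
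since a functor $W\to B$ is determined by its restriction to $W^{n-2}$. Hence
Theorem \ref{tmain} holds, with the same proof, for the defining systems with
any given twisting.
\end{remark}

\end{document}
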